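\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oi}{O^{\infty}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{On uniqueness of static dyonic black holes\\ with a massive or massless scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider gravity coupled to a Maxwell field and to one scalar field, with arbitrary analytic dilaton and axion couplings. The scalar is either massless or has a potential with a non-degenerate minimum. We prove that a static, asymptotically flat dyonic black hole, with any number of degenerate and non-degenerate horizons, is spherically symmetric or of Majumdar-Papapetrou type. No condition is imposed on the mass or on the total charges. For a non-constant massive scalar, spherical symmetry follows from the field equations near infinity alone. As an application we classify the static Einstein-Maxwell-dilaton black holes for every coupling constant, degenerate horizons included. This extends a theorem of Mars and Simon, who treated three special cases with non-degenerate horizons under assumptions on the mass and the charges.
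\end{abstract}

\section{Introduction}

The uniqueness theory of static, asymptotically flat (AF) black holes began with Israel's theorems for vacuum and for Einstein-Maxwell (EM) fields \cite{WI}, which require a connected horizon. Bunting and Masood-ul-Alam \cite{BM} removed this restriction in vacuum by combining a conformal rescaling with the positive mass theorem. Their method was carried over to EM fields \cite{AM1} and to degenerate horizons \cite{PC}. It led to the classification by Chru\'sciel and Tod \cite{CT}: a static electrovacuum black hole is a Reissner-Nordstr\"om or a Majumdar-Papapetrou (MP) solution.

Less is known when a scalar field couples to the Maxwell field. For Einstein-Maxwell-dilaton (EMD) theory with coupling constant $\alpha$, Mars and Simon \cite{MS}, extending \cite{AM2}, proved uniqueness if $\alpha=1$, or if the magnetic or the electric field vanishes. They assume that all horizons are non-degenerate and that the mass and the charges avoid certain extremal values. They leave open the remaining values of $\alpha$, as well as degenerate horizons. Later papers treat higher dimensions \cite{GIS} and several vector fields in string theory \cite{MR}, and give another proof in the electric case \cite{NSIY}. All these results concern massless scalars with exponential couplings, for which the reduced field equations have a large symmetry group. The recent uniqueness theorems \cite{HKWX,HLLZ} for stationary black holes concern vacuum and EM fields.

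Many models of interest have no such symmetry group. Spherically symmetric black holes with both charges have been studied for general $\alpha$ \cite{PTW}, for a massive dilaton \cite{GH,HH}, for an axion \cite{LW} and for non-exponential couplings \cite{AHPR}. In the presence of a potential the reduced equations do not even describe a harmonic map. We know of no published theorem which establishes spherical symmetry in these models.

We obtain three results, for arbitrary analytic couplings. They concern solutions which we call dyonic (Definition 3). For a dilaton this means that neither the electric nor the magnetic field vanishes identically. For an axion it means only that the Maxwell field does not vanish identically.

The first result is a Birkhoff-type theorem for massive scalars (Lemmas 3--5). A static AF dyonic solution with non-constant scalar is spherically symmetric near infinity, whatever its source may be.

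The second result (Theorem 1) holds for massive and for massless scalars. A static dyonic black hole is spherically symmetric or of MP type. The horizons may be degenerate, non-degenerate or of both kinds, and the total charges may vanish.

The third result (Theorem 2) classifies all static EMD black holes, dyonic or not, for every $\alpha>0$.

Our starting point is the vanishing of the Poynting vector in a static spacetime. In EM theory this fact serves to remove the magnetic field by a duality rotation \cite{MH}. Mars and Simon record it for EMD theory, and point out that the ratio of the two fields need not be constant there. We observe that the ratio of the two conserved fluxes is constant along each field line. Near infinity this ties the scalar to the electric potential, so that the scalar field equation becomes an additional constraint. For a massless scalar the constraint reduces the problem to vacuum or to flat space. For a massive scalar, we combine it with the Raychaudhuri equation for the equipotential surfaces and show that these surfaces are round.

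Theorem 1 does not cover purely electric solutions. Some restriction of this kind appears to be necessary, since non-spherical static electric black holes have been found numerically for a non-exponential coupling \cite{HRSF}.

\section{Basic Definitions}

We consider the Lagrangian density
\begin{equation}\label{Lag}
L=\sqrt{-\det{}^4g}\,\Big[{}^4R-2\nabla_\mu\tau\nabla^\mu\tau-K(\tau)F_{\mu\nu}F^{\mu\nu}-\vartheta(\tau)F_{\mu\nu}{*F}^{\mu\nu}-4\Lambda(\tau)\Big],
\end{equation}
where $K>0$, $\vartheta$ and $\Lambda$ are real analytic on $\R$. The scalar $\tau$ is normalized to vanish at infinity. The theory is \emph{massless} if $\Lambda\equiv0$. It is \emph{massive} if $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=m^2$ with $m>0$. We always assume one of these two cases. EMD theory is $K=e^{-2\alpha\tau}$, $\vartheta=\Lambda=0$, with $\alpha>0$.

\begin{definition}
A smooth solution $(\mathcal M,{}^4g,\tau,F)$ is a static black hole if the following conditions hold.
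\begin{itemize}
\item[(1.1)] There is a hypersurface orthogonal Killing vector $\xi$ which preserves $\tau$ and $F$, and a connected, simply connected hypersurface $\Sigma$ orthogonal to $\xi$ on which $V^2=-\xi_\mu\xi^\mu>0$.
\item[(1.2)] $\Sigma$ is the interior of a manifold $\overline\Sigma$ with compact, possibly empty boundary. Each boundary component is a bifurcation surface of $\xi$.
\item[(1.3)] $\overline\Sigma$ is the union of a compact set, one AF end and finitely many degenerate ends.
\item[(1.4)] There is at least one horizon. Here the boundary components are called non-degenerate horizons and the degenerate ends are called degenerate horizons.
\end{itemize}
\end{definition}

Let $\widehat g$ be the induced metric on $\Sigma$. The Maxwell equations and (1.1) give potentials $\phi,\psi$ with
\[
d\phi=F(\cdot,\xi),\qquad d\psi=(K{*F}-\vartheta F)(\cdot,\xi).
\]
We write $u=\Oi(r^{-s})$ if all partial derivatives of $u$ of each order $k\ge0$ are $O(r^{-s-k})$.

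\begin{definition}
\begin{itemize}
\item[(2.1)] An AF end is diffeomorphic to $\R^3$ minus a ball, and on it $\widehat g_{ij}-\delta_{ij}$, $V-1$, $\tau$, $\phi$ and $\psi$ are $\Oi(r^{-1})$.
\item[(2.2)] A degenerate end is diffeomorphic to $[0,\infty)\times S$, where $S$ is a closed connected surface. The part of spacetime swept out by it has coordinates $(v,\sigma,y^A)$, with $\xi=\partial_v$, $\sigma\ge0$ and $y\in S$, with the following properties. In the coframe $(e^{-\sigma}dv,d\sigma,dy^A)$ the components of ${}^4g$, their first partial derivatives and the components of the inverse metric are bounded. Moreover $\tau$, its first partial derivatives, $\phi$ and $\psi$ are bounded.
\end{itemize}
\end{definition}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Near a smooth degenerate Killing horizon with compact sections, Gaussian null coordinates give
\[
{}^4g=-\varrho^2a\,dv^2+2dv\,d\varrho+2\varrho\, b_A\,dv\,dy^A+\gamma_{AB}dy^Ady^B
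\]
with smooth coefficients. Thus (2.2) holds with $\varrho=e^{-\sigma}$. We do not demand a smooth extension across the horizon, because extremal dyons generally have only finite differentiability there \cite{GKO}.
\item At a non-degenerate horizon, $\widehat g,V,\tau,\phi,\psi$ are smooth up to the boundary. On the boundary $V=0$ and $d\phi=d\psi=0$, while $|dV|_{\widehat g}$ equals the surface gravity $\kappa>0$.
\item Simple connectedness is also assumed in \cite{MS}, where it is justified by topological censorship. That paper starts from a weaker fall-off, but its Lemma 2 derives (2.1) in the cases treated there.
\item All our conclusions refer to the exterior region swept out by $\Sigma$.
\end{enumerate}

\section{Einstein-Maxwell-scalar fields}

Put $w=V^2$, $U=\ln V$, $g=w\widehat g$ and
\[
\Phi=\begin{pmatrix}\phi\\ \psi\end{pmatrix},\qquad
G(\tau)=\frac1K\begin{pmatrix}K^2+\vartheta^2&\vartheta\\ \vartheta&1\end{pmatrix}.
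\]
Let $\nabla$, $\Delta$ and $R_{ij}$ refer to $g$. The standard reduction (cf.\ \cite{BGM}) gives
\begin{align}
w\Delta U&=\nabla_i\Phi^TG\,\nabla^i\Phi-2\Lambda,\label{eU}\\
w\Delta\tau&=-\tfrac12\nabla_i\Phi^TG'\,\nabla^i\Phi+\Lambda',\label{etau}\\
0&=\nabla_i(w^{-1}G\,\nabla^i\Phi),\label{eMax}\\
R_{ij}&=2\nabla_iU\nabla_jU+2\nabla_i\tau\nabla_j\tau-2w^{-1}\nabla_i\Phi^TG\,\nabla_j\Phi+4w^{-1}\Lambda g_{ij}.\label{eRic}
\end{align}
The mixed time-space Einstein equations say that the Poynting vector vanishes:
\begin{equation}\label{Poy}
d\phi\wedge d\psi=0 .
\end{equation}
In harmonic coordinates (\ref{eU})--(\ref{eRic}) is an analytic elliptic system. Hence all fields are analytic on $\Sigma$ (cf.\ \cite{MzH}).

The equations keep their form under $\Phi\to B\Phi$, $G\to(B^{-1})^TGB^{-1}$ with constant $B\in SL(2,\R)$. We call this a change of frame.

\begin{definition}
A static solution is dyonic if $F\not\equiv0$ and if there is no frame in which both $\psi\equiv0$ and $G_{12}(\tau)=0$ for all $\tau\in\R$.
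\end{definition}

In the frame with basis vectors $(a_1,b_1)$ and $(a_2,b_2)$ we have
\[
KG_{12}=a_1a_2(K^2+\vartheta^2)+(a_1b_2+a_2b_1)\vartheta+b_1b_2 .
\]
Thus, if $\vartheta=0$ and $K$ is not constant, a solution is dyonic iff $\phi\not\equiv0$ and $\psi\not\equiv0$. If $1$, $\vartheta$ and $K^2+\vartheta^2$ are linearly independent, every solution with $F\not\equiv0$ is dyonic. An example is the axion, for which $K=1$ and $\vartheta$ is a non-zero multiple of $\tau$.

We recall a known class of solutions with $\Lambda=0$ \cite{BGM,FGK}. For $q\in\R^2$ put $h(\tau)=q^TG^{-1}q$, and let $\zeta(\lambda)=(U,\tau)$ solve
\begin{equation}\label{ode}
U_{\lambda\lambda}=e^{2U}h(\tau),\qquad \tau_{\lambda\lambda}=\tfrac12e^{2U}h'(\tau),\qquad \zeta(0)=0 .
\end{equation}
Then $E=U_\lambda^2+\tau_\lambda^2-e^{2U}h$ is constant. The field equations hold if $\lambda$ is a function on $\Sigma$ such that
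\begin{equation}\label{one}
(U,\tau)=\zeta(\lambda),\quad w^{-1}G\,d\Phi=q\,d\lambda,\quad \Delta\lambda=0,\quad R_{ij}=2E\,\nabla_i\lambda\nabla_j\lambda .
\end{equation}
A black hole is \emph{of MP type} if it has this form with $E=0$ and
\begin{equation}\label{MP}
\Sigma=\R^3\setminus\{x_1,\dots,x_n\},\qquad g_{ij}=\delta_{ij},\qquad \lambda=\sum_k\frac{\mu_k}{|x-x_k|},\quad\mu_k>0 .
\end{equation}
The $k$-th horizon then carries the charges $\mu_kq$. For $\tau\equiv0$ these are the MP solutions proper, and they also solve the massive equations.

Our first lemma describes the fields near the horizons.

\begin{lemma}
For a static black hole the following statements hold.
\begin{itemize}
\item[(a)] On a degenerate end $\widehat g$ is complete, $V=O(e^{-\sigma})$ and $g_{ij}=O(e^{-2\sigma})$. The densities $\sqrt g\,g^{ij}$, $\sqrt g\,\nabla^iU$ and $\sqrt g\,\nabla^i\tau$ are $O(e^{-\sigma})$.
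\item[(b)] A harmonic function which tends to $+\infty$ at a horizon has positive flux towards that horizon.
\item[(c)] Let $u\not\equiv0$ be bounded, with $\Delta u\le0$ and $u\to0$ on the AF end. Then $u>0$. Moreover, for some $\epsilon>0$, we have $u\ge\epsilon$ near the horizons and $u\ge\epsilon/r$ near infinity.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} (a) In the coordinates of (2.2),
\[
V^2=-{}^4g_{vv},\quad \widehat g^{ij}={}^4g^{ij},\quad g_{ij}=V^2\,{}^4g_{ij}+{}^4g_{vi}\,{}^4g_{vj},\quad \sqrt g\,g^{ij}=\sqrt{-\det{}^4g}\;{}^4g^{ij}.
\]
This gives all claims except the one on $U$. Staticity implies $d\xi^\flat=2\,dU\wedge\xi^\flat$, so that ${}^4g^{ij}\partial_jU=\frac12(d\xi^\flat)^{iv}$. The coframe components of $d\xi^\flat$ are $O(e^{-\sigma})$. Hence $(d\xi^\flat)^{iv}$ is bounded, as required.

(b) Compute the flux through a high regular level set near the horizon.

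(c) There are cutoff functions $\varphi_n\to1$, vanishing near the horizons, with $\int|\nabla\varphi_n|^2\to0$. On a degenerate end we translate a fixed cutoff in $\sigma$ and use (a). Near $\partial\Sigma$ we take $\varphi_n$ linear in $\ln V$ for $n^{-2}\le V\le n^{-1}$. For $k<0$ put $u_k=\max(k-u,0)$. Testing $\Delta u\le0$ with $\varphi_n^2u_k$ gives
\[
\int\varphi_n^2|\nabla u_k|^2\le4\int u_k^2|\nabla\varphi_n|^2\to0 .
\]
So $u\ge0$, and $u>0$ by the strong maximum principle. The same argument applies on a neighbourhood of a horizon, with $k$ the minimum of $u$ on its outer boundary, and gives $u\ge k>0$ there. Near infinity we compare $u$ with a small multiple of the subharmonic function $r^{-1}+r^{-3/2}$. \hfill$\Box$

\medskip

We turn to the AF end, where $\triangle$ denotes the flat Laplacian. Let $\cS_n$ be the space of functions $r^{-n}P(x/r)$, where $P$ is a polynomial of degree less than $n$. It contains the homogeneous harmonic functions of degree $-n$, and $\cS_n\cS_k\subset\cS_{n+k}$. We say that $u$ has the \emph{leading term} $u_0$, of order $n$, if
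\[
0\ne u_0\in\cS_n,\qquad u-u_0=\Oi(r^{-n-1/2}).
\]
We say that $u$ is \emph{flat} if $u=\Oi(r^{-s})$ for all $s$. The symbol $\cE$ stands for any operator of the form $\Oi(r^{-1})\partial^2+\Oi(r^{-2})\partial+\Oi(r^{-3})$. For $u=\Oi(r^{-1})$ we have two rules.
\begin{itemize}
\item[(A)] If $\triangle u=\cE u$, then $u$ is flat or has a harmonic leading term.
\item[(B)] If $\triangle u=\cE u+\triangle u_1+\Oi(r^{-n-5/2})$, where $u_1\in\cS_n$ and $\triangle u_1\ne0$, then $u$ has a leading term of order at most $n$.
\end{itemize}
Indeed, let $u=\Oi(r^{-k+1/2})$ for an integer $k$, so that $\cE u=\Oi(r^{-k-5/2})$. Inversion of $\triangle$ \cite{NM} shows that $u$ is a homogeneous harmonic function of degree $-k$ plus $\Oi(r^{-k-1/2})$. In case (B) this holds for $k<n$, while for $k=n$ one has to add $u_1$. Both rules follow by induction on $k$. Rule (A) also holds for vector-valued $u$.

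\begin{lemma}
Let $F\not\equiv0$. Then $w=1-2M/r+\Oi(r^{-3/2})$. In the massless case $V<1$ and $M>0$, and in the massive case $\tau=\Oi(r^{-4})$. There is a frame in which $G(0)$ is the identity and
\begin{equation}\label{lead}
\phi=H+\Oi(r^{-\ell-3/2}),\qquad\psi=\Oi(r^{-\ell-3/2}),\qquad H=\frac{Y(x)}{r^{2\ell+1}},
\end{equation}
where $Y\ne0$ is a homogeneous harmonic polynomial of degree $\ell\ge0$. Near infinity $\psi=f(\phi)$. If $\ell=0$, then $H=Q/r$ with $Q>0$, and $f'(\phi)\to0$ as $\phi\to0$. If $\ell\ge1$, then $f$ is analytic at $0$ and $f(0)=f'(0)=0$.
\end{lemma}

\noindent{\it Proof.} In the massive case (\ref{etau}) gives $\Lambda'(\tau)=w\Delta\tau+\Oi(r^{-4})$. Two iterations yield $\tau=\Oi(r^{-4})$. In both cases $\triangle U=\Oi(r^{-4})$, which gives the expansion of $w$. In the massless case Lemma 1(c) applies to $1-V$.

By (\ref{eMax}), rule (A) applies to $\Phi$. Suppose that $\Phi$ is flat, and let $u(y)$, $y=x/r^2$, be the Kelvin transform of $\phi+i\psi$. It vanishes to infinite order at $y=0$ and satisfies
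\[
|a^{ij}\partial_i\partial_ju|\le C(|\partial u|+|y|^{-1}|u|),
\]
with real Lipschitz coefficients and $a^{ij}(0)=\delta^{ij}$. Such a function vanishes near $0$ by strong unique continuation \cite[Theorem 17.2.6]{LH}. Analyticity then gives $F\equiv0$, which is excluded.

So $\Phi$ has a harmonic leading term $(H_1,H_2)$, and $dH_1\wedge dH_2=0$ by (\ref{Poy}). Contraction with $x^i\partial_i$ gives $H_1dH_2=H_2dH_1$. Hence $H_1$ and $H_2$ are linearly dependent. After normalizing $G(0)$, a rotation of the frame gives (\ref{lead}).

If $\ell=0$, the level sets of $\phi$ near infinity are spheres, and the claims follow from (\ref{Poy}) and (\ref{lead}). If $\ell\ge1$, then $H$ changes sign, and by Hopf's lemma it has a zero at which $dH\ne0$. By the implicit function theorem there is a curve running to infinity on which $\phi=0$ and $d\phi\ne0$. Near each of its points $\psi=f(\phi)$, with an analytic germ $f$ at $0$. This germ is locally constant along the curve, hence constant. By analyticity $\psi=f(\phi)$ for all large $r$, and (\ref{lead}) gives $f(0)=f'(0)=0$. \hfill$\Box$

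\section{The uniqueness proof}

Throughout this section the solution is dyonic, and we use the frame of Lemma 2. Near infinity both components of $w^{-1}G\nabla\Phi$ are divergence-free multiples of $\nabla\phi$. Their ratio is therefore constant along the field lines:
\begin{equation}\label{eta}
\nabla^i\phi\,\nabla_i\eta=0,\qquad
\eta=\Xi(\tau,\phi):=\frac{G_{12}(\tau)+G_{22}(\tau)f'(\phi)}{G_{11}(\tau)+G_{12}(\tau)f'(\phi)} .
\end{equation}
We begin with $\ell\ge1$, which is the case of vanishing total charges. Here the field lines need not reach infinity.

\begin{lemma}
If $\ell\ge1$, then $\tau\equiv0$ and $\psi\equiv0$.
\end{lemma}

\noindent{\it Proof.} \emph{Step 1. If $\eta_0\in\cS_n$ and $\partial\eta_0\cdot\partial H=0$, then $\eta_0=0$.}
The even and odd parts of $\eta_0$ satisfy the equation separately. A non-zero part can be written as $P(x)/r^{n+d}$, where $P$ is a homogeneous polynomial of degree $d<n$ which is not divisible by $r^2$. The equation becomes
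\[
r^2\,\partial P\cdot\partial Y+\big(n(\ell+1)-d\ell\big)PY=0 .
\]
The bracket is positive, so the irreducible polynomial $r^2$ divides $Y$. This is impossible for a non-zero harmonic polynomial.

\emph{Step 2. If $\tau$ is not flat, there is a polynomial $T$ with $T(0)=0$ such that $u=\tau-T(\phi)$ has a leading term which is not a constant multiple of an integer power of $H$.}
Write (\ref{etau}) as $w\Delta\tau=a(\tau,\phi)|\nabla\phi|^2+\Lambda'(\tau)$, where $a$ is analytic.

In the massive case this reads
\[
m^2\tau=-a(0,\phi)|\nabla\phi|^2+w\Delta\tau+\Oi(r^{-1})\,\tau .
\]
By iteration, $\tau$ is flat if $a(0,\cdot)\equiv0$. Otherwise its leading term is a multiple of $H^i|\partial H|^2=\frac12H^i\triangle H^2$ for some $i\ge0$. This function vanishes to order exactly $i$ at a simple zero of $H$, but its degree differs from that of $H^i$. So $T=0$ will do.

In the massless case let $k(\tau,\phi)$ be the denominator in (\ref{eta}). Equation (\ref{eMax}) gives $\Delta\phi=\nabla\ln(w/k)\cdot\nabla\phi$. For any $T$ we obtain
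\begin{gather*}
\triangle u=\cE u+I_1+I_2,\\
I_1=w^{-1}(a_T-b_T)|\nabla\phi|^2,\qquad I_2=(w^{-1}-1)\,b_T|\nabla\phi|^2-T'\,\nabla\ln w\cdot\nabla\phi,
\end{gather*}
where $a_T(\phi)=a(T(\phi),\phi)$ and $b_T(\phi)=T''-T'\frac{d}{d\phi}\ln k(T(\phi),\phi)$. Either $I_1\equiv0$, or the dominant part of $I_1$ is a non-zero multiple of $\triangle H^{i+2}$ for some $i\ge0$. Taking $T=0$, rules (A) and (B) show that $\tau$ has a leading term. We are done unless that term is $tH^j$, with $t\ne0$ and $j\ge1$.

In that case take $T=t\phi^j$ and put $n=j(\ell+1)+1$. Up to $\Oi(r^{-n-5/2})$,
\[
I_2=2Mt\,\partial_i(r^{-1}\partial_iH^j)=2Mt\,\big[j(j-1)r^{-1}H^{j-2}|\partial H|^2+j(\ell+1)r^{-3}H^j\big].
\]
Since $M>0$, this expression is non-zero where $H>0$. It is homogeneous of degree $-n-2$ and contains only spherical harmonics of degree at most $j\ell\le n-2$. It therefore equals $\triangle u_1$ with $u_1\in\cS_n$. It cannot cancel the dominant part of $I_1$, because $\ell+1$ does not divide $n$. By (B), $u$ has a leading term of order at most $n$. As $u=O(r^{-n+1/2})$, the order is exactly $n$, and no integer power of $H$ has this order.

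\emph{Step 3. The scalar $\tau$ is flat.}
Suppose not, and let $u_0$, of order $n$, be the leading term from Step 2. We have $\Xi(0,\phi)=f'(\phi)$ and $\Xi(\tau,0)=G_{12}/G_{11}$. Since the solution is dyonic, $\Xi\not\equiv0$. Hence
\[
\eta=\Xi(T(\phi)+u,\phi)=\sum c_{ij}u^i\phi^j
\]
is a non-zero convergent series without constant term. Let $p$ be the least value of $in+j(\ell+1)$ with $c_{ij}\ne0$, and let $\eta_0\in\cS_p$ be the sum of the corresponding terms $c_{ij}u_0^iH^j$. Then $\eta=\eta_0+\Oi(r^{-p-1/2})$. By (\ref{eta}) and Step 1, $\eta_0=0$.

On each component of $\{H>0\}$ the function $u_0H^{-n/(\ell+1)}$ is thus a root of a fixed non-zero polynomial. So it is a constant, which is non-zero since $u_0$ is analytic. Smoothness of $u_0$ at a simple zero of $H$ forces $n/(\ell+1)$ to be an integer. By analyticity $u_0$ is then a multiple of a power of $H$ everywhere, contrary to Step 2.

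\emph{Step 4.}
If $f'\not\equiv0$, the leading term of $\eta$ is now a multiple of a power of $H$, which contradicts Step 1. So $\psi\equiv0$, and $\eta=(G_{12}/G_{11})(\tau)$ is flat.

Put $Z=r^{\ell+3}\nabla\phi$ and $y=Y/r^\ell$. The field $Z$ and all its derivatives are bounded in the cylinder metric $r^{-2}\delta_{ij}$, and
\[
Z(\ln r)=-(\ell+1)y+o(1),\qquad Z(y)=|dy|^2_{S^2}+o(1).
\]
Choose a regular value $y_0\in(0,\max y)$, a large $R$, and points $x_k\to\infty$ with $y(x_k)\ge y_0$. The orbit of $Z$ starting at $x_k$ stays in $\{y\ge y_0\}$ until it reaches the sphere $r=R$. It does so at a point $x_k'$, after a time at most $C\ln|x_k|$. By Gronwall's inequality, each derivative at $x_k'$ of the inverse flow map is bounded by a power of $|x_k|$. Since $\eta$ is flat and invariant under the flow, each derivative of $\eta$ at $x_k'$ tends to zero.

Thus $\eta$ vanishes to infinite order at an accumulation point of the $x_k'$, and so $\eta\equiv0$. This means $G_{12}(\tau)=0$ on $\Sigma$. The solution is dyonic and $\psi\equiv0$, so the analytic function $G_{12}$ has isolated zeros. Hence $\tau\equiv0$. \hfill$\Box$

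\begin{lemma}
Let $\ell=0$ and $q=(Q,0)^T$. Near infinity there is a function $\chi=r^{-1}+\Oi(r^{-3/2})$ such that
\begin{equation}\label{chi}
\tau=T(\chi),\qquad G\,d\Phi=q\,d\chi,\qquad\nabla_i(w^{-1}\nabla^i\chi)=0 .
\end{equation}
If a dot denotes $d/d\chi$ along the gradient lines of $\chi$, then
\begin{equation}\label{con}
(w\dot T)^{\textstyle\cdot}=\tfrac12h'(T)+\Lambda'(T)\,|\nabla\chi|^{-2}.
\end{equation}
If $\tau\equiv0$, then $\psi\equiv0$. If $\tau\not\equiv0$ and the theory is massless, then (\ref{one}) holds near infinity, with $\lambda=r^{-1}+\Oi(r^{-3/2})$.
\end{lemma}

\noindent{\it Proof.} Every gradient line of $\phi$ in the far region runs to infinity, where $\eta\to0$. So $\eta\equiv0$, that is,
\[
f'(\phi)=-(G_{12}/G_{22})(\tau).
\]
In particular $\tau\equiv0$ implies $\psi\equiv0$. If the function $G_{12}$ vanished identically, we would also get $\psi\equiv0$, and the solution would not be dyonic. Hence $G_{12}/G_{22}$ is a non-constant analytic function, and its level sets are discrete. It follows that $\tau$ is constant on each sphere $\phi=\mathrm{const}$.

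Define $\chi$ by $d\chi=d\phi/(QG_{22})$ and $\chi\to0$ at infinity. This gives (\ref{chi}). Inserting $\Delta\chi=w^{-1}\dot w|\nabla\chi|^2$ into (\ref{etau}) gives (\ref{con}).

Let $\Lambda=0$ and $\tau\not\equiv0$, and let $w_1(\chi)$, $w_2(\chi)$ be the values of $w$ on two gradient lines. By (\ref{con}), $(w_1-w_2)\dot T$ is constant. The constant is zero, since $\dot T$ is bounded and $w_1-w_2\to0$. By analyticity $\dot T\ne0$ on a dense set. So $w$ is a function of $\chi$, and $\lambda=\int_0^\chi w^{-1}d\chi$ is harmonic. The field equations now reduce to (\ref{ode}) and (\ref{one}). \hfill$\Box$

\medskip

For a massive scalar, (\ref{con}) involves $|\nabla\chi|$ and is no longer an ordinary differential equation for $w$. It turns out to be more restrictive.

\begin{lemma}
If the theory is massive and $\tau\not\equiv0$, the solution is spherically symmetric near infinity.
\end{lemma}

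\noindent{\it Proof.} By Lemma 3 we have $\ell=0$, so Lemma 4 applies. With angular coordinates which are constant along the gradient lines, write
\[
g=N^2d\chi^2+\chi^{-2}\gamma,\qquad z=\chi^4N^2,\qquad D=\chi\,\partial_\chi .
\]
As $\chi\to0$, the spheres $(S_\chi,\gamma)$ converge smoothly to the unit sphere. Moreover $D^k(w-1)$ and $D^k(z-1)$ are $O(\chi^{1/2})$ in every $C^n(S_\chi,\gamma)$ norm. Norms, $\bn$, $\bar\Delta$ and $\operatorname{div}$ refer to $\gamma$. For a function of $\chi$, the symbol $\Oi(\chi^s)$ means that the function and all its $D$-derivatives are $O(\chi^s)$.

\emph{Step 1. The Einstein equations.}
By (\ref{chi}) the area density of $\gamma$ is $w\sqrt z\,\mu$, with $D\mu=0$. Hence
\[
D\gamma=\big(D\ln(w\sqrt z)\big)\gamma+2\Pi
\]
with $\Pi$ trace-free. The mean curvature of $S_\chi$ in $g$ is $\chi z^{-1/2}(D\ln(w\sqrt z)-2)$. Put
\[
\cP u=\mu^{-1}\partial_A(\mu z\gamma^{AB}\partial_Bu),\qquad\cL=D^2-D+\cP .
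\]
Then $\cL u=\chi^2N^2w\nabla_i(w^{-1}\nabla^iu)$, and (\ref{eU}) becomes
\begin{equation}\label{Lw}
\cL w=2\chi^2h-4\chi^{-2}\Lambda z .
\end{equation}
Here $h$ and $\Lambda$ are evaluated at $T(\chi)$, and $\chi^{-2}\Lambda=\Oi(\chi^6)$. By (\ref{eRic}), the Codazzi equation is
\begin{equation}\label{Cod}
2\operatorname{div}(z^{-1/2}\Pi)=\bn\big[z^{-1/2}(D\ln(w\sqrt z)-2)\big]+z^{-1/2}(D\ln w)\,\bn\ln w .
\end{equation}
With $\nu=\ln N$, the Raychaudhuri equation for the variation of the mean curvature is
\begin{multline*}
D^2\nu-D\nu-\tfrac12(D\nu)^2+\sqrt z\,\bar\Delta\sqrt z+|\Pi|^2+2(DT)^2\\
=w^{-1}\big(2\chi^2h-4\chi^{-2}\Lambda z-D^2w+Dw\big).
\end{multline*}
By (\ref{Lw}) the right-hand side equals $w^{-1}\cP w$. Substituting $\nu=\frac12\ln z-2\ln\chi$ and multiplying by $2z$, we get
\begin{equation}\label{Ray}
\cL z+2Dz=\frac{2z}{w}\cP w+\frac{5(Dz)^2}{4z}-4z(DT)^2-2z|\Pi|^2+|\bn z|^2-\frac zw\,\bn w\cdot\bn z .
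\end{equation}
We also need the commutator. With $\theta=D\ln(\sqrt z/w)$, it is
\begin{equation}\label{com}
[D,\cP]w=\theta\,\cP w+z\,\bn\theta\cdot\bn w-2\mu^{-1}\partial_A(\mu z\,\Pi^{AB}\partial_Bw).
\end{equation}

\emph{Step 2. The scalar equation.}
We claim that, for small $\chi$, equation (\ref{con}) can be written as
\begin{equation}\label{z}
z=\beta_0+\beta_1w+\beta_2Dw,\qquad
\beta_0=-\frac{\chi^4h'(T)}{2\Lambda'(T)},\quad\beta_1=\frac{\chi^4\ddot T}{\Lambda'(T)},\quad\beta_2=\frac{\chi^3\dot T}{\Lambda'(T)},
\end{equation}
and that, for a constant $\beta\in\{0,1\}$,
\begin{equation}\label{beta}
\beta_1=\beta+\Oi(\chi^{1/2}),\qquad\beta_2=\Oi(\chi).
\end{equation}
The $\beta_k$ depend on $\chi$ only, so we may estimate them along one gradient line.

If $h'(0)\ne0$, then $T=\Oi(\chi^4)$ and (\ref{con}) give $z\Lambda'(T)=-\frac12h'(0)\chi^4+\Oi(\chi^6)$. Hence $\beta_1$ and $\beta_2$ are $\Oi(\chi^2)$, and (\ref{beta}) holds with $\beta=0$.

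If $h'(0)=0$, then (\ref{con}) reads $(w\dot T)^{\textstyle\cdot}=\chi^{-4}J\,T$, with $J=m^2+\Oi(\chi^{1/2})$. We have $T\to0$ as $\chi\to0$, and $T$ vanishes on no interval. By the maximum principle, $T$ has no zeros and $\dot T/T>0$ for small $\chi$. As a function of $s=1/\chi$, the positive quantity $\rho=\chi^2w\dot T/T$ satisfies
\[
\frac{d\rho}{ds}=\frac{\rho^2}{w}-J-\frac{2\rho}{s}.
\]
A solution exceeding $m+\epsilon$ at a sufficiently large $s$ would blow up, and one below $m-\epsilon$ would become negative. So $\rho\to m$, and all $s$-derivatives of $\rho$ are bounded. By induction on $k$, the function $\rho_k=(d/ds)^k(\rho-m)$ satisfies
\[
d\rho_k/ds=(2m+o(1))\rho_k+O(s^{-k-1/2}).
\]
Being bounded, it is $O(s^{-k-1/2})$. Thus $\rho=m+\Oi(\chi^{1/2})$. It follows that $\beta_2=\chi\rho T/(w\Lambda'(T))=\Oi(\chi)$. Also $\beta_0=\Oi(\chi^4)$. Solving (\ref{z}) for $\beta_1$ gives (\ref{beta}) with $\beta=1$.

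\emph{Step 3. Oscillations.}
Let $\osc$ denote the maximum minus the minimum over $S_\chi$, and put
\[
\omega_k(\chi)=\osc D^kw,\qquad\omega=\omega_0+\omega_1+\omega_2 .
\]
Since $w=1-2M\chi+\Oi(r^{-3/2})$, we have $\omega=O(\chi^{3/2})$. We write $u\simeq u'$ if $\osc(u-u')\le\epsilon(\chi)\,\omega(\chi)$ for some function $\epsilon$ which tends to zero with $\chi$.

By (\ref{z}) and (\ref{beta}), the oscillations of $z$ and $Dz$ are $O(\omega)$, and
\begin{equation}\label{Dz}
Dz\simeq\beta\,Dw .
\end{equation}
We apply the interpolation inequality $\|\bn u\|_{C^1}\le C(\osc u)^{3/4}\|u\|_{C^8}^{1/4}$ to $w$, $Dw$, $z$ and $Dz$. It shows that their tangential gradients are $O(\omega^{3/4})$ in $C^1$. The same then holds for the right-hand side of (\ref{Cod}). On a two-sphere, the divergence is elliptic and injective on symmetric trace-free tensors. Schauder estimates, which are uniform since $\gamma$ converges, give $\|\Pi\|_{C^1}=O(\omega^{3/4})$. Consequently the last three terms in (\ref{Ray}) and the last two terms in (\ref{com}) are $O(\omega^{3/2})$, and hence $\simeq0$.

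Equation (\ref{Lw}) gives $\cL w\simeq0$ and $D\cL w\simeq0$. In particular
\begin{equation}\label{Pw}
\cP w\simeq Dw-D^2w .
\end{equation}
Since $\int\cP w\,\mu=0$, it follows that $|\cP w|=O(\omega)$. As $\theta\to0$, equation (\ref{com}) yields
\[
\cL Dw=D\cL w-[D,\cP]w\simeq0 .
\]
Applying $\cL$ to (\ref{z}) and using (\ref{beta}), we find
\[
\cL z=\cL\beta_0+\beta_1\cL w+\beta_2\cL Dw+(\cL\beta_1)w+(2D\beta_1+\cL\beta_2)Dw+2(D\beta_2)D^2w\simeq0 .
\]
In (\ref{Ray}) we have $z/w\to1$, $Dz\to0$ and $DT\to0$. That equation therefore reduces to $Dz\simeq\cP w$. Together with (\ref{Dz}) and (\ref{Pw}), this gives
\begin{equation}\label{final}
D^2w\simeq(1-\beta)\,Dw .
\end{equation}

Let $M_k=\sup_{\chi\le\chi_0}\chi^{-3/2}\omega_k$, which is finite. Integration along two gradient lines from $\chi=0$ gives $M_0\le\frac23M_1$ and $M_1\le\frac23M_2$. For small $\chi_0$, equation (\ref{final}) then implies
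\[
M_2\le M_1+\tfrac1{10}(M_0+M_1+M_2)\le\tfrac{79}{90}M_2 .
\]
So $\omega=0$ for $\chi\le\chi_0$. Thus $w$ and $z$ depend on $\chi$ only, and $\Pi=0$. The metrics $\gamma$ are therefore homothetic to each other. By the Gauss equation and (\ref{eRic}), each has constant curvature. Since $\tau$ and $\Phi$ are functions of $\chi$, the solution is spherically symmetric near infinity. \hfill$\Box$

\medskip

\noindent{\bf Remark.} In the massive case the horizons play no role in Lemmas 2--5. The conclusion therefore holds for every static dyonic solution with non-constant massive scalar on an AF end.

\medskip

The last lemma treats the solutions (\ref{one}). Its case $E=0$ is an analogue of a result of Chru\'sciel and Nadirashvili \cite{CN} for EM fields.

\begin{lemma}
Consider a static black hole with $\Lambda\equiv0$ or $\tau\equiv0$. Suppose that (\ref{one}) holds near infinity, with $q\ne0$ and $0<\lambda=\Oi(r^{-1})$. Then (\ref{one}) holds on $\Sigma$, we have $E=c^2$ with $c\ge0$, and $\zeta_\lambda\to(-c,0)$ as $\lambda\to\infty$. If $c>0$, the solution is spherically symmetric and has a single, non-degenerate horizon. If $c=0$, it is of MP type and all horizons are degenerate.
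\end{lemma}

\noindent{\it Proof.} By analyticity, $w^{-1}G\,d\Phi$ is closed and proportional to $q$ on all of $\Sigma$. So $\lambda$ extends to $\Sigma$. Let $I$ be the maximal interval of existence of $\zeta$. The identity $(U,\tau)=\zeta(\lambda)$ holds on the component of $\lambda^{-1}(I)$ which contains the far region. Suppose that this component has a boundary point in $\Sigma$. Then $\zeta$ is bounded along a sequence tending to a finite endpoint of $I$. So is $\zeta_\lambda$, because $E$ is constant. This contradicts maximality, and (\ref{one}) holds everywhere.

By Lemma 1(c) we have $V<1$, so $\lambda>0$ on $\Sigma$. The function $U(\lambda)$ is convex, and $U\to-\infty$ at the horizons. Hence $\lambda\to\infty$ at each horizon, and $U_\lambda$ increases to a limit $-c\le0$. Since $\tau$ is bounded, $e^{2U}h\to0$ and $\tau_\lambda^2\to E-c^2$. Boundedness of $\tau$ forces $E=c^2$.

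By Lemma 1(b), $\lambda$ has a flux $4\pi\mu_k>0$ towards the $k$-th horizon. If that horizon is non-degenerate, with area $A_k$, we compute the flux of $U$ through $V=\epsilon$ and let $\epsilon\to0$. This gives
\begin{equation}\label{kappa}
4\pi\mu_k\,c=\kappa_kA_k,
\end{equation}
so that $c>0$. Conversely let $c>0$. Then $\nabla\lambda=\nabla U/U_\lambda$ would have zero flux along a degenerate end, by Lemma 1(a). Thus all horizons are non-degenerate if $c>0$, and all are degenerate if $c=0$.

Let $c>0$ and put $\widetilde V=e^{-c\lambda}$. By (\ref{one}), the metric $\widetilde V^{-2}g$ and the lapse $\widetilde V$ form a static AF vacuum solution. We check its regularity at $\partial\Sigma$. From $U\le-c\lambda$ we get $U_\lambda+c=O(e^{-2c\lambda})$. So $(y_1,y_2)=(U+c\lambda,\tau)$ is bounded. Regard $\widetilde V$ as the radius in a plane. Then (\ref{ode}) reads
\[
c^2\triangle_{\R^2}(y_1,y_2)=e^{2y_1}\big(h(y_2),\tfrac12h'(y_2)\big).
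\]
A bounded solution on a punctured disc extends smoothly to the centre. Hence the relation $V=\widetilde Ve^{y_1}$ can be smoothly inverted near $0$. It follows that $\widetilde V$ and $\widetilde V^{-2}g=e^{2y_1}\widehat g$ are smooth on $\overline\Sigma$. By \cite{BM}, a static AF vacuum solution bounded by non-degenerate horizons is a Schwarzschild exterior. This proves the claim for $c>0$.

Let $c=0$. Then $g$ is flat. As $\Sigma$ is simply connected, there is a local isometry $X:\Sigma\to\R^3$. On the AF end $\partial\partial X=O(r^{-2})$, so that $|X|/r\to1$. On the $k$-th degenerate end $X$ tends to a point $x_k$, by Lemma 1(a). Let $\Sigma'$ be $\Sigma$ minus the discrete set of preimages of these points. Then $X:\Sigma'\to\R^3\setminus\{x_1,\dots,x_n\}$ is a proper local diffeomorphism, and hence a covering. It is a diffeomorphism, since $\Sigma'$ is connected and the base is simply connected.

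Now $\lambda$ is a positive harmonic function on the base. It is unbounded near each $x_k$ and vanishes at infinity. By B\^ocher's theorem it has the form (\ref{MP}). In particular $\lambda\to\infty$ at each $x_k$, so $\Sigma'=\Sigma$. \hfill$\Box$

\medskip

We are ready for the main result.

\begin{theorem}
Every static dyonic black hole of a massless or massive theory (\ref{Lag}) has one of the following properties.
\begin{itemize}
\item[(1)] It is spherically symmetric and has exactly one horizon.
\item[(2)] It is of MP type, and all its horizons are degenerate.
\end{itemize}
If the theory is massive and $\tau\not\equiv0$, then (1) holds.
\end{theorem}

\noindent{\bf Remark.} If $1$, $\vartheta$ and $K^2+\vartheta^2$ are linearly independent, the theorem applies to all static black holes with $F\not\equiv0$. This includes Einstein-Maxwell-axion theory, with or without a mass term.

\medskip

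\noindent{\it Proof.} For a massless theory with $\tau\not\equiv0$, apply Lemmas 3, 4 and 6.

For a massive theory with $\tau\not\equiv0$, Lemma 5 provides rotational Killing fields near infinity. On a simply connected analytic manifold local Killing fields extend globally \cite{KN}. By analyticity the extensions preserve $V$, $\tau$ and $\Phi$. Their orbits stay in compact subsets of $\Sigma$, because the fields preserve the far spheres and $V\to0$ at the horizons. They therefore generate an action of $SU(2)$ whose principal orbits are spheres. The orbit space is one-dimensional, so $\Sigma$ has at most two ends. One of them is the AF end, and each horizon contributes one more. This gives (1).

Finally let $\tau\equiv0$. By Lemmas 3 and 4 we have $\psi\equiv0$, so we are dealing with an electrostatic EM solution. For smooth horizons the result is that of \cite{CT}. We adapt the argument of \cite{AM1,PC,CT} to Definition 2. The bounded functions $u_\pm=1-V\pm\phi$ satisfy
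\begin{equation}\label{upm}
\Delta u_\pm=-V^{-1}|\nabla u_\pm|^2 .
\end{equation}
If one of them vanishes identically, then (\ref{one}) holds with $\lambda=V^{-1}-1$ and $E=0$, and Lemma 6 applies.

Otherwise Lemma 1(c) shows that $M$ exceeds the modulus of the charge, and that
\[
\Omega_-=\tfrac14u_+u_-,\qquad\Omega_+=\Omega_-+V
\]
are positive and bounded away from zero near the horizons. We use the following facts from \cite{AM1}, whose proofs do not involve the degenerate ends (see also \cite[Lemma 3]{MS}). The metrics $\Omega_\pm^2\widehat g$ have non-negative scalar curvature. The metric $\Omega_+^2\widehat g$ is AF with zero mass, and $\Omega_-^2\widehat g$ extends over a point added at infinity. The two metrics can be glued along $\partial\Sigma$ to give a $C^{1,1}$ metric. If $\partial\Sigma$ is empty, we keep only $\Omega_+^2\widehat g$.

The resulting manifold is complete, by Lemma 1(a). A complete orientable three-manifold with non-negative scalar curvature and an AF end of zero mass is Euclidean, whatever its other ends may be \cite{BC}. So there are no degenerate ends. By \cite{AM1} the solution is then a Reissner-Nordstr\"om exterior. \hfill$\Box$

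\section{Einstein-Maxwell-dilaton black holes}

In EMD theory the non-dyonic solutions can be included. We use the original frame, in which $G=\mathrm{diag}(e^{-2\alpha\tau},e^{2\alpha\tau})$. The charges $Q$, $P$ and $D_\tau$ are the coefficients of $1/r$ in $\phi$, $\psi$ and $\tau$. For $q=(Q,P)^T$ we have
\[
h=Q^2e^{2\alpha\tau}+P^2e^{-2\alpha\tau}.
\]
We need the following case of \cite[Theorem 1]{MS}. A static EMD black hole with $\psi\equiv0$ and only non-degenerate horizons is a spherically symmetric Gibbons-Maeda solution \cite{GM}, provided that
\begin{equation}\label{MSc}
M-\alpha D_\tau\ne\sqrt{1+\alpha^2}\,|Q|,\qquad\alpha M+D_\tau\ne0 .
\end{equation}

\begin{theorem}
For every $\alpha>0$, a static EMD black hole belongs to exactly one of the following classes.
\begin{itemize}
\item[(1)] Spherically symmetric solutions with a single, non-degenerate horizon. Such a solution is determined by $Q$, $P$ and the product $\kappa A$ of surface gravity and horizon area.
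\item[(2)] Solutions of MP type with $QP\ne0$. There is exactly one for each choice of such charges, of distinct points $x_1,\dots,x_n$, and of weights $\mu_k>0$ with $\sum\mu_k=1$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} For dyonic solutions, the proof of Theorem 1 gives either spherical symmetry with a non-degenerate horizon, or MP type. In the latter case $QP\ne0$ by (\ref{one}).

For any other solution we may assume $\psi\equiv0$, using the symmetry $(\phi,\psi,\tau)\to(\psi,-\phi,-\tau)$. Then $\tau-\alpha U$ is harmonic and tends to $+\infty$ at each horizon. By Lemma 1(a) it would have zero flux along a degenerate end. By Lemma 1(b) there is no such end.

The three bounded functions
\[
1-Ve^{\alpha\tau}\pm\sqrt{1+\alpha^2}\,\phi,\qquad 1-Ve^{-\tau/\alpha}
\]
are superharmonic. Indeed, the first two satisfy (\ref{upm}) with $Ve^{\alpha\tau}$ in place of $V$, and $Ve^{-\tau/\alpha}$ is the exponential of a harmonic function. None of them vanishes identically, since their differentials are non-zero on $\partial\Sigma$. By Lemma 1(c) their coefficients of $1/r$ are positive. So (\ref{MSc}) holds automatically, and the theorem of Mars and Simon applies.

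It remains to discuss the parameters. All solutions obtained have the form (\ref{one}), with $r\lambda\to1$ and $\zeta_\lambda\to(-c,0)$. In class (1), equation (\ref{kappa}) gives $c=\kappa A/4\pi$, and $c$ determines $g$ and $\lambda$. Equation (\ref{ode}) says that $\zeta_{\lambda\lambda}$ is the gradient of the convex function $\frac12e^{2U}h(\tau)$. For two solutions with the same $Q$, $P$ and $c$, the function $|\zeta_1-\zeta_2|$ is therefore convex. It vanishes at $0$ and is $o(\lambda)$ at infinity, so it vanishes identically.

For existence in class (2), let $\tau_*$ be the unique critical point of $h$, and consider
\[
\tau_s=p,\qquad p_s=\tfrac12h'(\tau)+Wp,\qquad W=\sqrt{h-p^2}.
\]
The point $(\tau_*,0)$ is a saddle, and $W_s=-p^2$. Follow a branch of the stable manifold backwards. Then $W$ stays above $\sqrt{h(\tau_*)}$. The variable $p$ cannot reach zero, because $h'$ has the sign of $\tau-\tau_*$. There is no other equilibrium, so $\tau$ moves monotonically through all values on one side of $\tau_*$.

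Hence there is an orbit, constant if $\tau_*=0$, with $\tau(0)=0$ and $(\tau,p)\to(\tau_*,0)$. Define $U$ and $\lambda$ by $U_s=-W$ and $\lambda_s=e^{-U}$, both vanishing at $s=0$. This solves (\ref{ode}) with $E=0$. Moreover $(1/V)_\lambda=W\to\sqrt{h(\tau_*)}$. With $\lambda$ as in (\ref{MP}), condition (2.2) therefore holds at each $x_k$, if we take $v$ to be the static time and $e^{-\sigma}=|x-x_k|$. \hfill$\Box$

\medskip

Two questions remain open. First, for general couplings and potentials Theorem 1 reduces the classification to ordinary differential equations, but it does not count their solutions. Second, the constraint (\ref{Poy}) is empty for purely electric fields. In that case we rely on the conformal factors of \cite{MS}, which require an exponential coupling and $\Lambda=0$. In particular, we do not know whether purely electric static black holes with a massive dilaton must be spherically symmetric.

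\end{document}
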